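# On the deformation of abelian integrals on an arbitrary curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov's deformation of hyperelliptic integrals is extended to every compact Riemann surface, and a second, elliptic, parameter of deformation is added. The deformed integrals satisfy both of Riemann's bilinear relations, the identity and the inequality. The period matrix of any curve thus acquires a two-parameter deformation inside the Siegel half-space.

In [1] Smirnov showed that the integrals entering sine-Gordon form factors, which deform the periods of a hyperelliptic curve, obey an analogue of Riemann's bilinear identity. He also proposed a further deformation, with theta functions in place of polynomials. The identity has since been proved for the hyperelliptic integrals attached to Baxter equations [2] and for multidimensional $q$-hypergeometric integrals [3]. For elliptic hypergeometric integrals, determinant formulas and relations between complementary minors are known [4]. The one-dimensional integrals in these papers are either hyperelliptic or have a scalar weight, as for cyclic coverings. We know of no version for a general curve, and of no deformation of Riemann's inequality, even in the setting of [1]. This paper supplies both, together with the elliptic deformation.

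We begin with the construction. Let $X$ be a compact Riemann surface of genus $g\ge1$. It carries a meromorphic function $a$ whose critical values are real, $0<b_1<\dots<b_N<\infty$. This follows by a folding argument like Belyi's. If a function has a non-real critical value $x+iy$, composing it with $z\mapsto(z-x)^2$ lowers the number of such values. When none is left, we apply a real Möbius transformation.

Let $d$ be the degree of $a$, and cut $X$ into $d$ sheets along $[b_1,b_N]$. A differential on $X$ becomes a row $\omega=(\omega_1,\dots,\omega_d)$. On $(b_k,b_{k+1})$ its boundary values from above and below satisfy $\omega^+=\omega^-U_k$, with a permutation matrix $U_k$. Put $U_0=U_N=1$ and $M_j=U_{j-1}^{-1}U_j$. Since $X$ is connected, only the multiples of $\mathbf e=(1,\dots,1)^t$ are fixed by all $M_j$. By the Riemann–Hurwitz formula,
$$D\equiv\sum_j\operatorname{rank}(M_j-1)=2g-2+2d .$$

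Fix $\xi>0$. As in [1], we use the variables
$$a=e^{2\pi\alpha/\xi},\quad b_j=e^{2\pi\beta_j/\xi};\qquad A=e^\alpha,\quad B_j=e^{\beta_j},$$
with real $\beta_j$. Let $\theta_j(A)$ be the matrix which acts on the eigenspace of $M_j$ with eigenvalue $e^{2\pi i\mu}$, $0\le\mu<1$, as the scalar
$$\frac{B_j+e^{\pi i\mu}A}{B_j+e^{-\pi i\mu}A}. \tag{1}$$
Put $\Theta_0=1$, $\Theta_j=\theta_1\cdots\theta_j$ and $\Theta=\Theta_N$. Then $\Theta_j(0)=1$ and $\Theta_j(\infty)=U_j$. Each $\theta_j$ fixes $\mathbf e$ and is regular in the closed upper half-plane. Its inverse is regular in the closed lower half-plane. For real $A$ it is unitary, and since $M_j$ is real,
$$\overline{\theta_j(A)}=\theta_j(-A),\qquad \theta_j(A)^t=\theta_j(-A)^{-1}. \tag{2}$$
Products of the $\theta_j$ inherit these properties. As $A$ goes from $0$ to $+\infty$, the argument of (1) grows by $2\pi\mu$. The nonzero exponents are symmetric under $\mu\mapsto1-\mu$, so $\det\Theta$ winds $D/2$ times around zero.

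A *deformed cycle* is a column
$$r(A)=\sum_{j=1}^N\bigl(\Theta_j(A)-\Theta_{j-1}(A)\bigr)v_j,\qquad v_j\in\mathbb C^d,\qquad r(\infty)=0. \tag{3}$$
Equivalently, it is a combination $\sum_{j=0}^N\Theta_ju_j$ with constant $u_j$ which vanishes at $0$ and $\infty$. Note that $r$ is regular in the upper half-plane and $\Theta^{-1}r$ in the lower one.

A *deformed differential* is a row $f(\alpha)$, holomorphic in the strip $\Sigma=\{-\xi\le\operatorname{Im}\alpha\le0\}$, such that
$$f(\alpha-i\xi)=f(\alpha)\Theta(A). \tag{4}$$
It must tend to zero at the left end of $\Sigma$ and grow at most exponentially at the right end. It is *of the first kind* if it tends to zero at both ends. Its periods are
$$\langle f,r\rangle=\int_{-\infty}^\infty f(\alpha)\,r(e^\alpha)\,d\alpha . \tag{5}$$
For irrational $\xi/\pi$ we show in the Appendix that at the right end
$$f\sim\Bigl(\sum_{k\le k_0}f_ka^k\Bigr)Y(A),\qquad Y(A)=1+\sum_{m\ge1}Y_mA^{-m}, \tag{6}$$
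where $Y$ does not depend on $f$. We say that $f$ is *of the second kind* if $f_0=0$, and then understand (5) as a finite part.

The second parameter is a real period $T>0$. Put $\Theta^{[m]}(\alpha)=\Theta(e^{\alpha-mT})$ and
$$\Pi=\cdots\Theta^{[-2]}\Theta^{[-1]},\qquad \hat\Theta=\Pi\,\Theta^{[0]}\Theta^{[1]}\cdots,\qquad \hat r(\alpha)=\sum_{m\in\mathbb Z}\Pi(\alpha-mT)\,r(e^{\alpha-mT}). \tag{7}$$
These converge because $\Theta-1$ and $r$ vanish at $0$ and $\infty$. The functions $\hat\Theta$ and $\hat r$ are elliptic, with periods $T$ and $2\pi i$. A differential of the first kind is now a $T$-periodic row, holomorphic in $\Sigma$, with $f(\alpha-i\xi)=f(\alpha)\hat\Theta(\alpha)$ and $\int_0^Tf\,d\alpha=0$. Its periods are
$$\langle f,r\rangle=\int_0^Tf\,\hat r\,d\alpha=\int_{-\infty}^\infty f\,\Pi\,r\,d\alpha. \tag{8}$$
We refer to (4), (5) as the case $T=\infty$.

To recover the integrals of [1], take $d=2$ and $N=2n$. On the line spanned by $(1,-1)^t$ we have $\theta_j=(B_j+iA)/(B_j-iA)$. The cycles and the differentials along this line are
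$$r=\frac{L(A)}{\prod(B_j-iA)},\qquad f=a\,Q(a)\prod(B_j-iA)\,\tilde\varphi(\alpha,\beta_j).$$
Here $L$ and $Q$ are polynomials, $L(0)=0$, $\deg L\le2n-1$, and $\tilde\varphi$ is the function of [1]. Its difference equation with step $i\xi$ is exactly (4). Hence (5) is Smirnov's pairing $\langle Q,L\rangle$.

The classical facts to be deformed are the following.

**1. Cycles.** The sheets are the 2-cells of a cell decomposition of $X$. Label each edge over $[b_k,b_{k+1}]$ by the sheet which adjoins it from below, and orient it from left to right. A complex 1-chain is then a sequence of columns $c_1,\dots,c_{N-1}$, and we put $c_0=c_N=0$. The points over $b_j$ correspond to the orbits of $U_jU_{j-1}^{-1}$. The chain is closed when the entries of $c_j-c_{j-1}$ sum to zero on each orbit, that is, when
$$c_k=\sum_{j\le k}(U_j-U_{j-1})v_j \tag{9}$$
for some $v_j$. The boundaries are obtained by taking all $v_j$ equal.

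Take a clockwise loop around $b_j$, based at $-i$, and let $\ell_{j,l}$ be its lift through the upper half of sheet $l$. Shrinking the loops shows that a cycle $c'$ given by (9) with vectors $w_j$ is homologous to $\sum w_{j,l}\ell_{j,l}$. Each loop crosses the real axis twice, whence
$$c\circ c'=\sum_j\bigl(c_{j-1}^tU_{j-1}-c_j^tU_j\bigr)w_j. \tag{10}$$

**2. Differentials of the first kind.** They form a space of dimension $g$.

**3. Riemann's identity.** Fix a canonical basis $\gamma_p,\gamma_p'$ of $H_1(X,\mathbb Z)$, with $\gamma_p\circ\gamma_q'=\delta_{pq}$. For two differentials, classical or deformed, put
$$[f,h]=\sum_{p=1}^g\bigl(\langle f,\gamma_p\rangle\langle h,\gamma_p'\rangle-\langle f,\gamma_p'\rangle\langle h,\gamma_p\rangle\bigr). \tag{11}$$
For classical differentials without residues, $[\omega,\omega']=2\pi i\sum\operatorname{res}\bigl(\omega'\int\omega\bigr)$.

**4. Riemann's inequality.** Let $[f,\bar h]$ denote (11) with the periods of $h$ conjugated. For a holomorphic $\omega\ne0$ one has $i[\omega,\bar\omega]=i\int_X\omega\wedge\bar\omega>0$.

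All four facts survive the deformation.

**Theorem.** *Let $X$ and $a$ be as above, $\xi>0$ and $0<T\le\infty$.*

*(a) The cycles (9) correspond bijectively to the deformed cycles (3) with the same $v_j$. Their topological intersection number equals*
$$r\circ s=\frac1{2\pi i}\int_{-\infty}^\infty r(-A)^t\,s(A)\,\frac{dA}A. \tag{12}$$

*(b) The deformed differentials of the first kind form a space of dimension $g$. Their periods depend only on the homology class of the cycle, and*
$$[f,h]=0,\qquad i[f,\bar f]\ge2\iint|f|^2. \tag{13}$$
*The area integral is over $\Sigma$, or over one period of $\Sigma$ if $T<\infty$. Hence there is a unique basis with $\langle\eta_p,\gamma_q\rangle=\delta_{pq}$, and the matrix $\Omega(\xi,T)=(\langle\eta_p,\gamma_q'\rangle)$ is symmetric with positive definite imaginary part.*

*(c) Let $T=\infty$ and let $\xi/\pi$ be irrational. Differentials of the second kind satisfy*
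$$[f,h]=f\circ h\equiv-\pi i\xi\sum_{k\ne0}\frac{f_k\,h_{-k}^t}{\sin(2\pi^2k/\xi)}. \tag{14}$$
*Among them are $\zeta_1,\dots,\zeta_g$ with $\eta_p\circ\zeta_q=\delta_{pq}$ and $\zeta_p\circ\zeta_q=0$, and for all cycles $r,s$*
$$\sum_{p=1}^g\bigl(\langle\eta_p,r\rangle\langle\zeta_p,s\rangle-\langle\zeta_p,r\rangle\langle\eta_p,s\rangle\bigr)=r\circ s. \tag{15}$$

*(d) $\Omega(\xi,T)\to\Omega(\xi,\infty)$ as $T\to\infty$. As $\xi\to\infty$ with the $b_j$ fixed, $\Omega(\xi,\infty)$ tends to the period matrix of $X$.*

For $d=2$, formulas (12) and (15) are, up to normalization, the intersection number and the identity of [1]. We first treat the four properties for $T=\infty$, then finite $T$, and then the limits. Part (c) is completed in the Appendix.

**1. The deformed cycles.** The cycle (9) determines each $v_j$ modulo $\ker(M_j-1)$. On this kernel $\theta_j=1$, so $c$ determines $r$.

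Split (3) as $r=r_{\le j}+r_{>j}$ according to the summation index. The function $\Theta_j^{-1}r_{\le j}$ is regular in the lower half-plane, and $\Theta_j^{-1}r_{>j}$ in the upper one. Both vanish at $0$, and their values at $\infty$ are $U_j^{-1}c_j$ and $-U_j^{-1}c_j$. Closing the contours by large semicircles gives
$$\frac1{2\pi i}\int_{-\infty}^\infty\Theta_j(A)^{-1}r(A)\frac{dA}A=U_j^{-1}c_j. \tag{16}$$
Thus $r$ determines $c$. By (2), formula (16) can also be written as
$$\frac1{2\pi i}\int_{-\infty}^\infty r(-A)^t\,\Theta_j(A)\frac{dA}A=-c_j^tU_j .$$
Substituting $s=\sum(\Theta_j-\Theta_{j-1})w_j$ into (12) now yields (10), which proves (a).

The boundaries correspond to the columns $(\Theta-1)v$. For an integer cycle the $v_j$ can be taken real, and then $\overline{r(A)}=r(-A)$ for real $A$.

**2. The deformed differentials of the first kind.** We treat the difference equation as a Riemann–Hilbert problem, as Krichever does in [5]. The variable $a$ maps $\Sigma$ onto the plane cut along $[0,\infty)$. Equation (4) becomes $f^+=f^-G$, where $G=\Theta(a^{\xi/2\pi})$ for $a>0$ and $G=1$ for $a\le0$. This matrix is invertible and Hölder continuous on the circle $\mathbb R\cup\{\infty\}$.

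The classical factorization theorem [6] states that every such matrix can be written as
$$G=G_-\operatorname{diag}(\tau^{\nu_1},\dots,\tau^{\nu_d})\,G_+,\qquad \tau=\frac{a-i}{a+i}.$$
Here $G_+$ and $G_-$ are invertible and Hölder continuous in the closed upper and lower half-planes respectively, including $\infty$, and holomorphic inside. The integers $\nu_l$ add up to the winding number of $\det G$, which in our case is $D/2$.

For $k\ge0$, let $V_k$ be the space of deformed differentials such that $a^{-k}f$ has a finite limit at the right end. By Liouville's theorem, its elements are given by $f^-=(a+i)^kP\,G_-^{-1}$, where $P_l$ is a linear combination of $\tau^{-\nu_l},\dots,\tau^k$. The only further requirement is the $d$ conditions that $f$ vanish at $a=0$. Therefore
$$\dim V_k\ge D/2+dk=g-1+d(k+1). \tag{17}$$
The function $f\mathbf e$ is a polynomial in $a$ without constant term, so it is zero on $V_0$. Vanishing at $a=\infty$ thus imposes at most $d-1$ conditions on $V_0$. Hence there are at least $g$ independent differentials of the first kind.

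By Hölder continuity, every deformed differential decays exponentially at the left end of $\Sigma$, and those of the first kind decay exponentially at both ends. Equation (4) continues them to a wider strip with the same estimates. For $f$ of the first kind, Cauchy's theorem gives
$$\langle f,(\Theta-1)v\rangle=\int\bigl(f(\alpha-i\xi)-f(\alpha)\bigr)v\,d\alpha=0 ,$$
so the periods depend only on homology classes.

**3. The deformation of Riemann's identity.** The proof in [1] rests on an explicit kernel in the variables $a,a'$. For a general curve we use a kernel in $A,A'$ instead, which is essentially the standard reproducing kernel of the Blaschke–Potapov product $\Theta$ (see [7]). For $f$ of the first kind put
$$\rho_f(A')=\int_{-\infty}^\infty\frac A{A+A'}\bigl(\Theta(A')\Theta(A)^t-1\bigr)f(\alpha)^t\,d\alpha. \tag{18}$$
We claim that $\rho_f$ is a deformed cycle, and that for every deformed cycle $s$
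$$\rho_f\circ s=\langle f,s\rangle. \tag{19}$$

By (2),
$$\Theta(A')\Theta(A)^t-1=\sum_j\Theta_{j-1}(A')\bigl(\theta_j(A')-\theta_j(-A)\bigr)\Theta_j(A)^t .$$
A nonconstant factor $\theta$ of the form (1), with pole $z$, satisfies
$$\frac{\theta(A')-\theta(-A)}{A+A'}=\frac{\theta(A')-\theta(\infty)}{A+z}.$$
So the kernel in (18) vanishes at $A'=\infty$ and has the form $\sum_{j=0}^N\Theta_j(A')C_j(A)$, with rational matrices $C_j$ bounded on the real line. Moreover $\rho_f(0)^t=\int f(\Theta-1)\,d\alpha=0$. Thus $\rho_f$ is a deformed cycle.

Next, $s/A$ is regular in the upper half-plane and $\Theta^{-1}s/A$ in the lower one. Cauchy's formula gives
$$\frac1{2\pi i}\int_{-\infty}^\infty\frac{1-\Theta(A)\Theta(A')^{-1}}{A'-A}\,s(A')\frac{dA'}{A'}=\frac{s(A)}A$$
for $\operatorname{Im}A>0$, and by continuity for real $A$. Multiplying on the left by $Af(\alpha)$ and integrating over $\alpha$, we obtain (19).

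It follows from (19) and (a) that, modulo boundaries,
$$\rho_f=\sum_p\bigl(\langle f,\gamma_p'\rangle\gamma_p-\langle f,\gamma_p\rangle\gamma_p'\bigr). \tag{20}$$
Hence $[f,h]=-\langle h,\rho_f\rangle$. Using (4) and putting $A/A'=e^u$, we find
$$[f,h]=\int_{-\infty}^\infty\frac{du}{1+e^{-u}}\left\{\int_{-\infty}^\infty-\int_{-\infty-i\xi}^{\infty-i\xi}\right\}f(\alpha+u)\,h(\alpha)^t\,d\alpha. \tag{21}$$
For differentials of the first kind the inner integral vanishes by Cauchy's theorem, so $[f,h]=0$.

The derivation of (21) remains valid, for every $\xi>0$, if $f$ and $h$ decay exponentially but have poles without residues inside $\Sigma$. The inner integral is then $-2\pi i\sum\operatorname{res}_\alpha f(\alpha+u)h(\alpha)^t$. Poles at $a=\infty$, the case of [1], are treated in the Appendix.

**4. The deformation of Riemann's inequality.** Consider the linear functional $s\mapsto\int\overline{f(\alpha)}\,s(-A)\,d\alpha$. It equals $\overline{\langle f,s\rangle}$ on integer cycles and vanishes on boundaries. Applying it to (20), and using (18), (2) and (4), we get
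$$[f,\bar f]=-\int_{-\infty}^\infty\frac{E(u)\,du}{1-e^{-u}},$$
$$E(u)=\int_{-\infty}^\infty\bigl(f(\alpha+u-i\xi)f(\alpha-i\xi)^*-f(\alpha+u)f(\alpha)^*\bigr)d\alpha ,$$
where the star denotes Hermitian conjugation. Since $\Theta$ is unitary, $E(0)=0$.

Write $f(\alpha)=\int\phi(k)e^{ik\alpha}dk$. Then $E$ is the Schwartz function
$$E(u)=2\pi\int|\phi(k)|^2(e^{2\xi k}-1)e^{iku}dk ,$$
and in particular $\int E\,du=0$. We may therefore replace $(1-e^{-u})^{-1}$ by $\frac12\coth\frac u2$, whose Fourier transform as a principal value distribution is $\pi i\coth\pi k$. This gives the exact formula
$$i[f,\bar f]=2\pi^2\int_{-\infty}^\infty|\phi(k)|^2\,(e^{2\xi k}-1)\coth\pi k\;dk. \tag{22}$$
By Plancherel's theorem,
$$2\iint_\Sigma|f|^2=2\pi\int_{-\infty}^\infty|\phi(k)|^2\,\frac{e^{2\xi k}-1}k\,dk .$$
Since $\pi k\coth\pi k\ge1$, the inequality in (13) follows.

A differential of the first kind whose $\gamma_p$-periods all vanish is therefore zero. So the dimension of the space is exactly $g$, and the normalized basis $\eta_p$ exists. The relations $[\eta_p,\eta_q]=0$ say that $\Omega$ is symmetric. For $f=\sum x_p\eta_p$ we have $i[f,\bar f]=2x(\operatorname{Im}\Omega)x^*$, so $\operatorname{Im}\Omega>0$. This proves (b) for $T=\infty$.

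**5. The elliptic deformation.** Let $T<\infty$. The periodic solutions of $f(\alpha-i\xi)=f(\alpha)\hat\Theta(\alpha)$ with $f\mathbf e=0$ are the sections of a bundle of rank $d-1$ on $\mathbb C/(T\mathbb Z+i\xi\mathbb Z)$. Its degree is the winding number of $\det\hat\Theta$ on $[0,T]$, which is $D/2$. By the Riemann–Roch theorem there are at least $D/2$ independent sections. The condition $\int_0^Tf\,d\alpha=0$ leaves at least $D/2-(d-1)=g$ of them.

Call the strips $0\le\operatorname{Im}\alpha\le\pi$ and $-\pi\le\operatorname{Im}\alpha\le0$ upper and lower. Let $Z$ be the space of elliptic columns $y$, with periods $T$ and $2\pi i$, such that $y$ is regular in the upper strip and $\hat\Theta^{-1}y$ in the lower one. It contains every $\hat r$. Define a skew form on $Z$ by
$$y\circ z=\frac1{2\pi i}\int_0^T\bigl(y(\alpha+\pi i)^tz(\alpha)-y(\alpha)^tz(\alpha+\pi i)\bigr)d\alpha .$$
Unfolding the sums (7) and using $\Pi(\alpha+\pi i)^t=\Pi(\alpha)^{-1}$, we get
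$$\hat r\circ\hat s=\sum_m\frac1{2\pi i}\int_{-\infty}^\infty r(-A)^t\,\Pi(\alpha)^{-1}\Pi(\alpha-mT)\,s(e^{-mT}A)\frac{dA}A .$$
For $m>0$ the matrix in the middle is $\Theta^{[0]}\cdots\Theta^{[m-1]}$. Since $r(-A)^t\Theta(A)=(\Theta^{-1}r)(-A)^t$, the integrand is regular in the upper half-plane. For $m<0$ the matrix is $(\Theta^{[m]}\cdots\Theta^{[-1]})^{-1}$, and the integrand is regular in the lower half-plane. Only $m=0$ contributes, and $\hat r\circ\hat s=r\circ s$.

Let $Z_0\subset Z$ consist of the columns $v+\hat\Theta v'$ with constant $v,v'$. By Cauchy's theorem it lies in the kernel of the form, and it is annihilated by the differentials of the first kind. It contains the image $(\hat\Theta-1)v$ of each boundary. We claim that $\dim Z/Z_0=2g$, so that the $\hat\gamma_p,\hat\gamma_p'$ form a canonical basis of $Z/Z_0$.

The space $Z$ consists of the sections of a bundle on $\mathbb C/(T\mathbb Z+2\pi i\mathbb Z)$. Its degree is $D$, the number of poles of $\det\hat\Theta$. A section of the dual bundle is an elliptic row $x$ which is regular in the upper strip, with $x\hat\Theta$ regular in the lower one. Then $x$ and $x\hat\Theta$ are both regular everywhere, hence constant. By unitarity they have the same length.

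At an interior point of the upper strip, each factor $\theta_j$ of $\hat\Theta$ is a contraction which preserves the length only of the vectors fixed by $M_j$, and it fixes those. So $x$ passes unchanged through all the factors and is a multiple of $\mathbf e^t$. The Riemann–Roch theorem now gives $\dim Z=D+1$. If $v+\hat\Theta v'=0$, then $v^t\hat\Theta$ is constant by (2), so $v$ is a multiple of $\mathbf e$. Hence $\dim Z_0=2d-1$, and the claim follows.

Now let $f=\sum\phi(k)e^{ik\alpha}$ be of the first kind, where $k$ runs over the nonzero multiples of $2\pi/T$. Put
$$F(\alpha)=\sum_k\frac{\pi\,\phi(k)}{i\sinh\pi k}\,e^{ik\alpha},\qquad \rho_f(\alpha)^t=F(\alpha)-F(\alpha-i\xi)\hat\Theta(\alpha)^t .$$
The row $F$ is holomorphic for $-\xi-\pi\le\operatorname{Im}\alpha\le\pi$, and
$$F(\alpha+\pi i)-F(\alpha-\pi i)=2\pi if(\alpha).$$
Together with the equation for $f$, this gives $\rho_f(\alpha+\pi i)=\rho_f(\alpha-\pi i)$. Hence $\rho_f\in Z$.

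In $\rho_f\circ z$ the two terms containing $\hat\Theta$ cancel, by Cauchy's theorem applied to $F(\alpha+\pi i-i\xi)\,(\hat\Theta^{-1}z)(\alpha)$ in the lower strip. Shifting one contour in the other two terms, we obtain
$$\rho_f\circ z=\frac1{2\pi i}\int_0^T\bigl(F(\alpha+\pi i)-F(\alpha-\pi i)\bigr)z(\alpha)\,d\alpha=\int_0^Tfz\,d\alpha .$$
So (20) holds modulo $Z_0$, with $\hat\gamma_p,\hat\gamma'_p$ as the basis. It follows that
$$[f,h]=-\int_0^T\bigl((Fh^t)(\alpha)-(Fh^t)(\alpha-i\xi)\bigr)d\alpha=0 .$$
As in item 4, $[f,\bar f]=-\int_0^T\rho_f(\alpha\pm\pi i)^tf(\alpha)^*d\alpha$, with either sign. Averaging over the two signs gives
$$i[f,\bar f]=\pi T\sum_k|\phi(k)|^2(e^{2\xi k}-1)\coth\pi k .$$
Part (b) now follows exactly as it did from (22).

**6. The two limits.** Take a sequence of parameter values tending to the limit in question. For each of them take a differential $f$ of the first kind whose vector of $2g$ periods has length one. By (13), $\iint|f|^2\le\frac12$.

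We show that along a subsequence the periods converge to those of a differential of the first kind for the limiting problem. This suffices for (d). Indeed, every limit point of the row spaces of $(1,\Omega)$ in the Grassmannian is then contained in the limiting row space, and both have dimension $g$.

Let $T\to\infty$. Then $\hat\Theta\to\Theta$ and $\Pi\to1$ locally uniformly, and $\hat\Theta^{\pm1}$ stay bounded in a fixed strip around the real axis. The difference equation continues the $f$ to a fixed strip wider than $\Sigma$, with bounded $L^2$ norms over a period. So they are uniformly bounded near $\Sigma$, and a subsequence converges locally uniformly to a solution of (4). This solution is square integrable in a strip wider than $\Sigma$, hence of the first kind. The periods converge by dominated convergence in the last integral of (8).

Let $T=\infty$ and $\xi\to\infty$. Put $z=\log a$, $x_j=\log b_j$ and $f\,d\alpha=\psi(z)\,dz$. The rows $\psi$ have bounded $L^2$ norms in the fixed strip $-2\pi\le\operatorname{Im}z\le0$. For each $\varepsilon>0$ we have $\theta_j\to1$ uniformly for $\operatorname{Re}z\le x_j-\varepsilon$, and $\theta_j\to M_j$ uniformly for $\operatorname{Re}z\ge x_j+\varepsilon$.

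Away from the lines $\operatorname{Re}z=x_j$, equation (4) therefore continues the $\psi$ across the edges of the strip, with uniform bounds. A subsequence converges locally uniformly on the closed strip with the points $x_j$ and $x_j-2\pi i$ removed. The limit $\omega$ of $\psi\,dz$ satisfies $\omega^+=\omega^-U_k$. It is thus a square integrable holomorphic differential on $X$ minus a finite set, and so it is holomorphic on $X$.

Outside the intervals $|z-x_j|\le\varepsilon$ of the real axis, $r$ tends to the step function with values $c_k$. It is dominated by a decaying exponential on the two infinite rays. On the interval around $x_j$, write $r=\sum\Theta_lu_l$ as $r'+\Theta r''$, where
$$r'=\sum_{l<j}\Theta_lu_l,\qquad r''=\sum_{l\ge j}\Theta^{-1}\Theta_lu_l .$$
Neither $r'$ nor $r''$ involves $\theta_j$, so both stay holomorphic and bounded in a fixed disc around $x_j$. The integrand is $\psi(z)r'+\psi(z-2\pi i)r''$. Replace the interval by the lower semicircle in the first term and by the upper semicircle in the second.

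In the limit, this contribution is bounded by a constant times the integral of $|\omega|$ over the two semicircles, which is $O(\varepsilon^{1/d})$. Letting $\varepsilon\to0$, we conclude that
$$\langle f,r\rangle\to\sum_k\int_{b_k}^{b_{k+1}}\omega^-c_k=\int_c\omega .$$
This proves (d).

We close with three comments. First, by (b) and (d), the torus $\mathbb C^g/(\mathbb Z^g+\Omega(\xi,T)\mathbb Z^g)$ is a principally polarized abelian variety which deforms the Jacobian of $X$. As in [1], the construction depends on the choice of the function $a$.

Second, the duality between the two periods found in [1] persists. Let $\Psi$ be the meromorphic matrix solution of (4) obtained by continuing $G_-^{-1}$. Then $\Psi(\alpha+2\pi i)\Psi(\alpha)^{-1}$ has period $i\xi$ and tends to $1$ at both ends of $\Sigma$, so it is rational in $a$. For finite $T$ and $d=2$ both bundles of item 5 reduce to line bundles. Then (8) pairs theta functions of the lattices $(T,i\xi)$ and $(T,2\pi i)$ against a fixed weight, which is a duality of the kind proposed at the end of [1].

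Third, the restrictions in (c) concern only the differentials of the second kind. For rational $\xi/\pi$ some denominators in (14) vanish, and we have only the version (21) with poles inside the strip. For finite $T$ we have not considered differentials with poles.

## Appendix

Here $T=\infty$ and $\xi/\pi$ is irrational. We construct the expansion (6), define the regularized periods, and prove (c). A residue pairing of the type (14), built from the inverse of a difference operator, appears for hyperelliptic curves in [2].

The equation $Y(e^{-i\xi}A)=Y(A)\Theta(A)$ determines the $Y_m$ recursively, because $e^{im\xi}\ne1$. It also gives $Y\mathbf e=\mathbf e$.

Fix an integer $K>0$, and let $\tilde Y$ be a sufficiently long partial sum of $Y$. The jump $J(a)$ of $f\tilde Y^{-1}$ across the positive $a$-axis is then holomorphic and $O(a^{-K-1})$ for large $a$ in a sector around that axis. The function
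$$\frac{a^{-K}}{2\pi i}\int_{a_0}^\infty\frac{x^KJ(x)\,dx}{x-a}$$
has the same jump. It is $O(a^{-K})$, since the path can be bent away from $a$. Subtracting it from $f\tilde Y^{-1}$ leaves a function meromorphic at $a=\infty$. This proves (6), uniformly in $\Sigma$. The coefficients do not depend on $K$, because the exponents $2\pi k/\xi-m$ are distinct.

Let $H$ decay exponentially at the left end and have an expansion $\sum H_\lambda e^{\lambda\alpha}$ at the right end. If $H_0=0$, the *finite part* of $\int H\,d\alpha$ is the constant term in the expansion of $\int_{-\infty}^RH\,d\alpha$ as $R\to\infty$. It is linear and is unchanged by translations and by shifts of the contour, the operations on which the regularization of [1] is based. If $H$ is holomorphic in $\Sigma$ and $H_0$ is arbitrary, Cauchy's theorem gives
$$\text{f.p.}\int\bigl(H(\alpha)-H(\alpha-i\xi)\bigr)d\alpha=i\xi H_0. \tag{A}$$

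For $f$ of the second kind, no exponent in (6) is an integer. So the finite part of (5) is defined, and by (A) it vanishes on boundaries. The kernel in (18) is a finite sum of products, so (19) and (20) hold for finite parts as well. Put $\kappa(u)=(1+e^{-u})^{-1}$. Then (18) reads
$$\rho_f(A)^t=F(\alpha)-F(\alpha-i\xi)\Theta(A)^t,\qquad F(\alpha)=-\,\text{f.p.}\int\kappa(u)f(\alpha+u)\,du .$$

The row $F$ is bounded at the left end of $\Sigma$. To see this, put $x=\alpha+u$ and split the integral at $\operatorname{Re}x=0$. The left part is bounded by the integral of $|f|$ over a left half-line. In the right part, expand $\kappa=(1+Ae^{-x})^{-1}$ in powers of $Ae^{-x}$ until the integral of the remainder converges absolutely.

For the right end, fix an integer $n>0$ and write
$$f=\sum_{\lambda>-n-1/2}f^{(\lambda)}e^{\lambda\alpha}+\tilde f,\qquad \kappa(u)=\sum_{m=1}^n(-1)^{m-1}e^{mu}+(-1)^ne^{nu}\kappa(u).$$
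Here $\tilde f=O(A^{-n-1/2})$ in all of $\Sigma$. Euler's integral gives $\text{f.p.}\int e^{\lambda u}\kappa(u)\,du=-\pi/\sin\pi\lambda$ for non-integer $\lambda>-1$. Hence, with constant rows $F_m$,
$$F(\alpha)=\sum_{m=1}^nF_mA^{-m}+\sum_{\lambda>-n-1/2}\frac{\pi f^{(\lambda)}e^{\lambda\alpha}}{\sin\pi\lambda}-(-1)^n\int e^{nu}\kappa(u)\tilde f(\alpha+u)\,du .$$
The last integral is holomorphic in $\Sigma$ and is $O(A^{-n-1/2})$.

Now let $h$ also be of the second kind. By (20) and (4),
$$[f,h]=-\,\text{f.p.}\int\bigl((Fh^t)(\alpha)-(Fh^t)(\alpha-i\xi)\bigr)d\alpha .$$
By (A), this is $-i\xi$ times the constant term of $Fh^t$. The terms $F_mA^{-m}$ do not contribute to it, since $h$ has no integer exponents. Two exponents $2\pi k/\xi-m$ and $2\pi k'/\xi-m'$ add up to zero only when $k'=-k$ and $m=m'=0$. This gives (14).

It remains to find the $\zeta_p$. The kernel of the map $f\mapsto(f_0,\dots,f_k)$ on $V_k$ consists of the differentials of the first kind, and its image lies in the hyperplane $f_0\mathbf e=0$. By (17) and (b), the image is the whole hyperplane. So the coefficients $f_1,\dots,f_k$ of a differential of the second kind can be prescribed arbitrarily.

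A nonzero $h$ of the first kind has some $h_{-k}\ne0$. Otherwise all the $a^kh$ would be of the first kind, contrary to (b). Thus no nonzero combination of the $\eta_p$ is orthogonal, in the sense of (14), to all differentials of the second kind. We can therefore choose $\zeta_q$ with $\eta_p\circ\zeta_q=\delta_{pq}$, and adding combinations of the $\eta_p$ makes $\zeta_p\circ\zeta_q=0$. By (14), the $2g\times2g$ matrix of periods of $\eta_p,\zeta_p$ is symplectic. Its transpose is then symplectic too, which is (15).

## References

1. F. A. Smirnov, *On the deformation of abelian integrals*, Lett. Math. Phys. 36 (1996); arXiv:q-alg/9501001.
2. F. A. Smirnov, *Dual Baxter equations and quantization of affine Jacobian*, arXiv:math-ph/0001032; *Baxter equations and deformation of abelian differentials*, arXiv:math-ph/0302014.
3. V. Tarasov, *Bilinear identity for q-hypergeometric integrals*, Osaka J. Math. 36 (1999), 409–436.
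4. E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010); E. M. Rains and V. P. Spiridonov, *Determinants of elliptic hypergeometric integrals*, arXiv:0712.4253; M. Ito and M. Noumi, *A determinant formula associated with the elliptic hypergeometric integrals of type $BC_n$*, arXiv:1902.10533.
5. I. Krichever, *Analytic theory of difference equations with rational and elliptic coefficients and the Riemann–Hilbert problem*, arXiv:math-ph/0407018.
6. K. Clancey and I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981, Chapter II.
7. H. Dym, *J Contractive Matrix Functions, Reproducing Kernel Hilbert Spaces and Interpolation*, CBMS Regional Conference Series 71, Amer. Math. Soc., 1989.
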